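# Derived Skein Categories: Excision without Duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the derived skein category of an $n$-manifold with coefficients in any $E_n$-monoidal enriched $\infty$-category, with no assumption of duals. We prove that it satisfies excision and is factorisation homology. For a differential graded ribbon category, we identify it with the category of blob complexes of the thickened surface.

## Introduction

Let $\mathscr V$ be a $k$-linear ribbon category and $\Sigma$ an oriented surface. The skein category of Walker [Wal06] and Johnson-Freyd [JF15] has coloured points of $\Sigma$ as objects. Its morphisms are ribbon graphs in $\Sigma\times[0,1]$ modulo local relations. Building on an argument of Yetter [Yet92], Cooke [Coo19] proved that skein categories satisfy excision, and deduced that they are $k$-linear factorisation homology. In that theorem the manifold is a surface, the coefficients form an ordinary category with duals, and the relative tensor product is underived. We shall remove all of these restrictions.

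Let $\mathscr S$ be a presentably symmetric monoidal $\infty$-category, such as $k$-modules, the derived $\infty$-category $D(k)$, spaces or spectra. Let $\mathscr A$ be an $E_n$-algebra in $\mathscr S$-enriched $\infty$-categories, for any tangential structure, and let $M$ be an $n$-manifold with that structure. The *derived skein category* $\mathbf{Sk}_{\mathscr A}(M)$ is defined as follows.

1. Objects are finite sets of $\mathscr A$-coloured points in $M$.
2. The hom object from $x$ to $y$ is a homotopy colimit over diagrams of disjoint boxes in $M\times[0,1]$, joined to each other and to $x$ and $y$ by vertical coloured strands. A diagram contributes the tensor product of the hom objects of $\mathscr A$ attached to its boxes. The transition maps compose the contents of a larger box.

Our main results are the following two theorems (Theorems 2.3 and 2.2).

**Theorem 1.** *For every such $\mathscr A$ and every collar gluing of $n$-manifolds, there is an equivalence*
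$$\mathbf{Sk}_{\mathscr A}(M)\underset{\mathbf{Sk}_{\mathscr A}(C\times\mathbb R)}{\otimes}\mathbf{Sk}_{\mathscr A}(N)\;\simeq\;\mathbf{Sk}_{\mathscr A}\Big(M\underset{C\times\mathbb R}{\sqcup}N\Big),$$
*where the left side is the colimit of the two-sided bar construction.*

**Theorem 2.** *There is an equivalence $\mathbf{Sk}_{\mathscr A}(M)\simeq\int_M\mathscr A$, compatible with open embeddings and disjoint unions.*

Both theorems also hold for conically smooth stratified spaces, that is, in the presence of defects. Cooke's theorem has been extended to tensor ideals by Brown and Haïoun [BH24], to enriched ribbon categories by Karlsson, Keller, Müller and Pulmann [KKMP24], and to point defects by Chen, Jordan and Romaidis [CJR26]. These works concern surfaces and $1$-categories, and their bulk coefficients have duals.

Our diagrams single out the vertical direction. For ribbon coefficients we prove that it can be forgotten. In Section 3 we attach to every oriented $3$-manifold $Y$ with boundary condition $c$ a complex $\mathrm{Bl}(Y;c)$, built from arbitrary balls and tangles. For an ordinary ribbon category over a field it is a smooth version of the blob complex of Morrison and Walker [MW12], and its zeroth homology is the skein module. We then prove the following (Theorem 3.2).

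**Theorem 3.** *Let $\mathscr V$ be a dg ribbon category over a commutative ring, with K-flat hom complexes, and let $\Sigma$ be any oriented surface. Under stacking, the complexes $\mathrm{Bl}(\Sigma\times[0,1];x,y)$ form a $D(k)$-enriched $\infty$-category. This category is equivalent to $\mathbf{Sk}_{\mathscr V}(\Sigma)\simeq\int_\Sigma\mathscr V$, compatibly with open embeddings and disjoint unions.*

The closest earlier work is that of Bai [Bai26]. For an ordinary ribbon category, that paper derives excision and the comparison with factorisation homology from axioms for derived skein modules, which it checks for the blob complex using [MW12]. It explicitly leaves homotopy coherence aside. What Theorem 3 adds is dg coefficients, a coherent equivalence, and a direct proof which does not use the gluing formula of [MW12].

In Section 4 we deduce a derived form of the theorem of Brown and Haïoun, valid in every dimension.

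One natural statement remains out of reach here. It is expected that every rigid $E_n$-monoidal $\infty$-category has skein modules on all framed $(n+1)$-manifolds, in the spirit of [AFR18, AF24]; forthcoming work of Ayala and Francis on this is mentioned in [Bai26]. We treat arbitrary homotopy coherent coefficients on the products $M\times[0,1]$, but arbitrary $3$-manifolds only for strict dg ribbon categories.

## 1 Derived Skein Categories

### 1.1 Colimits and Enriched Categories

All colimits are $\infty$-categorical, and "contractible" means weakly contractible. We use Quillen's Theorem A [HTT, 4.1.3.1] and Lurie's Seifert–van Kampen theorem [HA, A.3.1]. The latter concerns an order-preserving family $(O_a)$ of open subsets of a space $O$, indexed by a poset. It says that $\operatorname{colim}O_a\simeq O$, provided that $\{a: o\in O_a\}$ is contractible for every point $o$. If $O$ and all the $O_a$ are contractible, the indexing poset is then contractible too.

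**Lemma 1.1.** *Let $(Z_a)$ be an order-preserving family of down-closed subsets of a poset $Z$. Suppose that $\{a:z\in Z_a\}$ is contractible for every $z$. Then the projection $\{(z,a):z\in Z_a\}\to Z$ is cofinal, and $\operatorname{colim}_ZF\simeq\operatorname{colim}_a\operatorname{colim}_{Z_a}F$ for every functor $F$ to a cocomplete $\infty$-category.*

*Proof.* The comma poset under $z$ deformation retracts onto $\{(z,a):z\in Z_a\}$ through the inequality $(z,a)\le(z',a)$. This gives cofinality. The other projection, $(z,a)\mapsto a$, is a cocartesian fibration with fibres $Z_a$. ∎

Let $\mathbf{Cat}_{\mathscr S}$ be the presentably symmetric monoidal $\infty$-category of small $\mathscr S$-enriched $\infty$-categories [GH15]. For a set $X$, let $\mathrm{Mat}_X=\mathrm{Fun}(X\times X,\mathscr S)$, with the product
$$(R\otimes R')(x,y)=\coprod_wR(x,w)\otimes R'(w,y).$$
An algebra in $\mathrm{Mat}_X$ is the same as an enriched category with an essentially surjective map from $X$ [GH15, Hin20]. The functor $\mathrm{Alg}(\mathrm{Mat}_X)\to\mathbf{Cat}_{\mathscr S}$ leaves hom objects unchanged. It preserves colimits of contractible shape, since it is the inclusion of a fibre of the presentable fibration of categorical algebras over spaces, followed by a localisation.

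For a poset $P$, let $\mathrm{Seq}(P)$ be the category of finite sequences $(p_1,\dots,p_m)$ in $P$, with $m\ge0$. A morphism is a non-decreasing map $f$ of indices such that $p_i\le p'_{f(i)}$. Concatenation is a monoidal structure.

**Lemma 1.2.** *A diagram $R:P\to\mathrm{Alg}(\mathrm{Mat}_X)$ determines a monoidal functor $(p_1,\dots,p_m)\mapsto R_{p_1}\otimes\dots\otimes R_{p_m}$ on $\mathrm{Seq}(P)$. Its colimit, multiplied by concatenation, is the algebra $\operatorname{colim}_PR$.*

*Proof.* By [HA, 2.4.3.18], $P$-diagrams of algebras are algebras over the operad $P^{\sqcup}\times_{\mathrm{Fin}_*}\mathrm{Assoc}^\otimes$, whose monoidal envelope is $\mathrm{Seq}(P)$. The colimit functor is left adjoint to restriction along the projection to $\mathrm{Assoc}^\otimes$. It is therefore an operadic left Kan extension, which is computed by the stated colimit [HA, §3.1.3]. ∎

### 1.2 Coefficients

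Let $M$ be a manifold without boundary, or a conically smooth stratified space, with a tangential structure. Let $\mathscr A$ be a disc algebra in $\mathbf{Cat}_{\mathscr S}$ for that structure [AF15, AFT17]. A *disc* is an open subset of $M$ isomorphic to $\mathbb R^n$, or to a basic in the stratified case. A *multi-disc* is a finite disjoint union of discs. The categories $\mathscr A(W)$, for multi-discs $W$, are functorial for inclusions and take disjoint unions to tensor products. Isotopy equivalences induce equivalences.

A *cell* is a compact set $K$ with a neighbourhood basis of discs $W_1\supset W_2\supset\cdots$ in which the inclusions are isotopy equivalences. Points and smooth closed discs in a manifold are cells. Let $P$ be the poset of *multi-cells*, the finite disjoint unions of cells, including $\emptyset$.

The neighbourhoods of a multi-cell form a pro-object on which $\mathscr A$ is essentially constant. Hence $\mathscr A(K):=\lim_{W\supset K}\mathscr A(W)$ is again coherently functorial and multiplicative.

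For each point $p$, choose a set of *colours* with an essentially surjective map to $\mathscr A(p)$. A *configuration* is a finite set of coloured points. Write $X(U)$ for the set of configurations in $U\subset M$, and put $X=X(M)$.

Consider the operad whose operations are inclusions of disjoint cells into a cell. The sets $X(K)$ form the free algebra on the colours over this operad. We therefore obtain a coherent multiplicative family of maps $X(K)\to\mathscr A(K)$. These maps are essentially surjective, since each cell $K$ contains a point $p$ with $\mathscr A(p)\simeq\mathscr A(K)$.

Let $Z(M)$ be the poset of pairs $(K,z)$ with $K\in P$ and $z\in X(M\setminus K)$. We put $(K,z)\le(K',z')$ if $K\subset K'$ and $z'=z\setminus K'$. Tensoring with $z\cap K'$ makes $(K,z)\mapsto\mathscr A(K)$ a functor on $Z(M)$. Its left Kan extension to $P$ is $A_K=\coprod_z\mathscr A(K)$. We regard this as an algebra in $\mathrm{Mat}_X$, with
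$$A_K(x,y)=\mathscr A(K)(x\cap K,\,y\cap K)\quad\text{if }x\setminus K=y\setminus K,$$
and with $A_K(x,y)$ initial otherwise. Thus $A_K$ describes a box over $K$ with vertical strands passing beside it.

The algebra $A_\emptyset$ is the unit. For disjoint $K$ and $L$, multiplication is an equivalence
$$A_K\otimes A_L\xrightarrow{\ \sim\ }A_{K\sqcup L}.\tag{1}$$
Indeed, in the matrix product the only intermediate configuration that contributes is $y$ on $K$ and $x$ elsewhere, and $\mathscr A(K)\otimes\mathscr A(L)\simeq\mathscr A(K\sqcup L)$.

### 1.3 Definition of a Derived Skein Category

We record diagrams of boxes using Viennot's heaps of pieces [Vie86].

**Definition 1.3.** A *heap* in $M$ is a finite poset $S$ with a cell $K_s$ for each $s\in S$. Elements whose cells meet must be comparable, and these comparabilities must generate the order. A *morphism* of heaps is an order-preserving map $f$ with $K_s\subset K'_{f(s)}$.

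A heap is a collection of disjoint boxes $K_s\times[a_s,b_s]$, considered up to vertical sliding. Heaps have no non-trivial automorphisms, so we identify isomorphic ones. They form a category $\mathrm{Heap}(M)$, which is monoidal under stacking. Stacking the components of $K_1,\dots,K_m$ in order defines a monoidal functor $q:\mathrm{Seq}(P)\to\mathrm{Heap}(M)$.

**Proposition 1.4.** *The functor $q$ is the $\infty$-categorical localisation at the morphisms which it sends to identities.*

*Proof.* For a chain $\sigma=(h_0\to\dots\to h_r)$ of heaps, let $L(\sigma)$ be the category of its lifts along $q$. Its morphisms are the natural transformations lying over the identity. By Hinich's criterion [Hin16, 1.3.6], it suffices to show that every $L(\sigma)$ is contractible.

Let $r=0$. A lift is a strictly order-preserving map $\ell:S\to\{1,\dots,m\}$. A morphism $\ell\to\ell'$ is a non-decreasing map $\varphi$ with $\varphi\ell=\ell'$. Passing to the image is right adjoint to the inclusion of the surjective $\ell$, and these form a poset. For surjective $\ell$, put
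$$O_\ell=\{t\in\mathbb R^S:\ t_s<t_{s'}\text{ whenever }\ell(s)<\ell(s')\}.$$
These sets are non-empty, open and convex, and they increase with $\ell$. They lie in the convex cone of strictly order-preserving $t$. For $t$ in this cone, the poset $\{\ell:t\in O_\ell\}$ has a least element, namely the ranking of $S$ by $t$. So $L(\sigma)$ is contractible by Seifert–van Kampen.

Let $r>0$. The projection $L(\sigma)\to L(h_r)$ is a cocartesian fibration. Its fibre over $\ell$ is $\prod_iL(\sigma_i)$, where $\sigma_i$ is the chain of subheaps of $h_0,\dots,h_{r-1}$ lying over $\ell^{-1}(i)$. The base and the fibres are contractible by induction, and hence so is $L(\sigma)$. ∎

A morphism which $q$ sends to an identity merges consecutive disjoint multi-cells and inserts empty ones. By (1), it is inverted by the monoidal functor $(K_1,\dots,K_m)\mapsto A_{K_1}\otimes\dots\otimes A_{K_m}$. Localisation commutes with finite products, so this functor descends uniquely to a monoidal functor $E:\mathrm{Heap}(M)\to\mathrm{Mat}_X$. Explicitly,
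$$E(h)(x,y)=\coprod_\lambda\ \bigotimes_{s\in S}\mathscr A(K_s)(\lambda_s^-,\lambda_s^+).$$
Here $\lambda$ runs over the ways of drawing finitely many vertical coloured strands outside the boxes, with $x$ at the bottom of the diagram and $y$ at the top. The configurations $\lambda_s^-$ and $\lambda_s^+$ are those on the bottom and top of the box $s$.

**Definition 1.5.** The *derived skein category* $\mathbf{Sk}_{\mathscr A}(M)$ has objects $X$ and hom objects
$$\mathbf{Sk}_{\mathscr A}(M)(x,y)=\operatorname*{colim}_{h\in\mathrm{Heap}(M)}E(h)(x,y).$$
Composition is induced by stacking.

When $\mathscr S$ is the category of $k$-modules, this is the span of diagrams with labelled boxes, modulo replacing the contents of a larger box by their composite.

## 2 Derived Skein Categories as Factorisation Homology

### 2.1 Factorisation Homology

Factorisation homology is the colimit of $\mathscr A$ over the $\infty$-category $\mathrm{Disc}_{/M}$. It is also the colimit over the poset of multi-discs in $M$ [HA, 5.5.2.13; AF15; AFT17]. In Section 3 we need a little more freedom.

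Call a non-empty set $\mathcal U$ of multi-discs *fine* if it has two properties.

- Every multi-disc contained in a member of $\mathcal U$ is a member.
- If a multi-cell lies in a member, then so does its union with any point.

The set of all multi-discs is fine, and it is the only one we use in the stratified case.

For a fine family on a manifold, we still have $\int_M\mathscr A\simeq\operatorname{colim}_{W\in\mathcal U}\mathscr A(W)$, by the proof of [HA, 5.5.2.13]. The members containing a given finite set form a cofiltered poset, so Seifert–van Kampen gives $\operatorname{colim}_W\mathrm{Conf}_j(W)\simeq\mathrm{Conf}_j(M)$ for all $j$. By Theorem A, this makes $\mathcal U\to\mathrm{Disc}_{/M}$ cofinal.

Let $P_{\mathcal U}$ be the poset of multi-cells contained in a member of $\mathcal U$.

**Proposition 2.1.** *There is an equivalence $\operatorname{colim}_{K\in P_{\mathcal U}}A_K\simeq\int_M\mathscr A$, where the colimit is taken in $\mathrm{Alg}(\mathrm{Mat}_X)$.*

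*Proof.* The poset $P_{\mathcal U}$ has a least element, so we may compute the colimit in $\mathbf{Cat}_{\mathscr S}$. By the definition of $A_K$, it is the colimit of $\mathscr A(K)$ over the poset $Z_{\mathcal U}\subset Z(M)$ of pairs with $K\in P_{\mathcal U}$.

For $W\in\mathcal U$, the subset $Z(W)\subset Z_{\mathcal U}$ is down-closed. A pair $(K,z)$ lies in $Z(W)$ exactly when $W$ contains the multi-cell $K\cup z$. Since $\mathcal U$ is fine, such $W$ form a cofiltered poset. Lemma 1.1 gives
$$\operatorname*{colim}_{Z_{\mathcal U}}\mathscr A(K)\simeq\operatorname*{colim}_{W\in\mathcal U}\ \operatorname*{colim}_{Z(W)}\mathscr A(K).$$

It remains to show that the natural functor $\operatorname{colim}_{Z(W)}\mathscr A(K)\to\mathscr A(W)$ is an equivalence. Its source is the colimit of the algebras $A_K$ formed inside $W$.

Every compact subset of $W$ lies in a multi-cell $K\subset W$ with $\mathscr A(K)\simeq\mathscr A(W)$: take a large closed ball in each component, or a closed ball times a closed cone in the stratified case. So the colimit is filtered and is computed entry by entry. Its $(x,y)$ entry is $\mathscr A(W)(x,y)$. The functor is therefore fully faithful, and it is essentially surjective by the choice of colours. ∎

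Combining this with Lemma 1.2 gives a formula which we shall need later. Let $\mathcal N(x,y)$ be the category of tuples
$$\nu=(K_1,\dots,K_m;\ x_0,\dots,x_m),$$
where $K_i\in P_{\mathcal U}$, $x_0=x$, $x_m=y$, and $x_{i-1}$ agrees with $x_i$ outside $K_i$. A morphism is a morphism $f$ of $\mathrm{Seq}(P_{\mathcal U})$ such that $x'_j=x_{\#\{i\,:\,f(i)\le j\}}$ for all $j$. Then
$$\Big(\int_M\mathscr A\Big)(x,y)\simeq\operatorname*{colim}_{\nu\in\mathcal N(x,y)}G(\nu),\qquad G(\nu)=\bigotimes_iA_{K_i}(x_{i-1},x_i),\tag{2}$$
and composition is concatenation.

### 2.2 Proof of Excision

**Theorem 2.2.** *There is an equivalence $\mathbf{Sk}_{\mathscr A}(M)\simeq\int_M\mathscr A$, compatible with open embeddings and disjoint unions.*

*Proof.* Localisations are cofinal. So Proposition 1.4, Lemma 1.2 and Proposition 2.1 give equivalences of algebras
$$\operatorname*{colim}_{\mathrm{Heap}(M)}E\ \simeq\ \operatorname*{colim}_{\mathrm{Seq}(P)}A_{K_1}\otimes\dots\otimes A_{K_m}\ \simeq\ \operatorname*{colim}_PA_K\ \simeq\ \int_M\mathscr A .$$
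Each is natural for open embeddings. Juxtaposition of diagrams corresponds to the identification $Z(U\sqcup U')=Z(U)\times Z(U')$. The proof of Proposition 2.1 respects this identification, because $\mathscr A$ is multiplicative. ∎

Consider a collar gluing $M\sqcup_{C\times\mathbb R}N$. Juxtaposition in the $\mathbb R$-direction makes $\mathbf{Sk}_{\mathscr A}(C\times\mathbb R)$ monoidal, and makes $\mathbf{Sk}_{\mathscr A}(M)$ and $\mathbf{Sk}_{\mathscr A}(N)$ right and left modules over it.

**Theorem 2.3 (Excision of Derived Skein Categories).** *The inclusions induce an equivalence*
$$\mathbf{Sk}_{\mathscr A}(M)\otimes_{\mathbf{Sk}_{\mathscr A}(C\times\mathbb R)}\mathbf{Sk}_{\mathscr A}(N)\simeq\mathbf{Sk}_{\mathscr A}(M\sqcup_{C\times\mathbb R}N).$$

*Proof.* Theorem 2.2 identifies the bar construction and its augmentation with those of factorisation homology. Factorisation homology satisfies excision in any presentably symmetric monoidal $\infty$-category [AF15, Lemma 3.18; AFT17]. ∎

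## 3 Ribbon Categories and the Blob Complex

In this section $k$ is a commutative ring, $\mathscr S=D(k)$, and $\mathscr V$ is a strict ribbon category enriched in complexes of $k$-modules. We assume that its hom complexes are K-flat, which is automatic over a field.

### 3.1 Derived Skein Modules of 3-Manifolds

Write $\mathrm{sk}$ for ordinary skein modules and skein categories, defined with the Koszul sign rule. We use the Reshetikhin–Turaev graphical calculus [Tur94, Theorem I.2.5] in the following form.

- The skein module of a ball is the hom complex from $1$ to the tensor product of the boundary colours, dualised according to their directions.
- Attaching a collar with trivial strands induces an isomorphism.
- The categories $\mathrm{sk}(W)$, for multi-discs $W$, constitute the framed $E_2$-algebra $\mathscr V$ [Coo19, BH24].

A colour at a point now consists of a framing, a direction and an object of $\mathscr V$. A *tangle* is a compact, framed, oriented $1$-dimensional submanifold whose components are coloured by objects of $\mathscr V$. Let $Y$ be an oriented $3$-manifold, and let $c$ be the germ along $\partial Y$ of a tangle transverse to $\partial Y$.

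**Definition 3.1.** A *blob diagram* $b=(B,T)$ consists of

1. a finite disjoint union $B$ of smooth closed balls in $\operatorname{int}Y$;
2. the germ $T$ of a tangle along $Y\setminus\operatorname{int}B$, which extends $c$ and is transverse to $\partial B$.

Put $b\le b'$ if $T$ restricts to $T'$, and each ball of $B$ is either a ball of $B'$ or lies in the interior of one. Call the resulting poset $\mathcal B$. The skein modules $F(b)=\mathrm{sk}(B;T)$ form a functor on $\mathcal B$ by gluing in tangles. Define
$$\mathrm{Bl}(Y;c)=\operatorname*{colim}_{\mathcal B}F\ \in D(k).$$

As a subset of $Y$, the symbol $T$ will mean the part of the tangle in $Y\setminus\operatorname{int}B$.

An orientation-preserving diffeomorphism $g$ which is the identity near $\partial Y$ acts on $\mathcal B$, and gives natural isomorphisms $F(b)\cong F(gb)$. Suppose that $g$ is isotopic to the identity through diffeomorphisms supported in $\operatorname{int}B$. Then $gb=b$, and this isomorphism is the identity.

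Let $\Sigma$ be an oriented surface; if it has boundary, we replace it by its interior. For an open interval $J\subset(0,1)$, put $\mathrm{Bl}_J(x,y)=\mathrm{Bl}(\Sigma\times\bar J;x,y)$, with vertical germs at both ends. We can stack diagrams and fill the gaps with vertical strands. This makes $J\mapsto\mathrm{Bl}_J$ an algebra in $\mathrm{Mat}_X$ over the operad of intervals in $(0,1)$. Locally constant algebras over this operad are the same as associative algebras [HA, 5.4.5.9].

**Theorem 3.2.** *The algebra $J\mapsto\mathrm{Bl}_J$ is locally constant, and so defines an enriched category $\mathbf{Bl}(\Sigma)$. There is an equivalence $\int_\Sigma\mathscr V\simeq\mathbf{Bl}(\Sigma)$, compatible with open embeddings and disjoint unions.*

### 3.2 Small Blobs

Morrison and Walker show that blobs may be taken subordinate to an open cover [MW12, §5.1]. We need a version in which the permitted size depends on the diagram. Like theirs, our proof breaks an isotopy into locally supported pieces.

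We first reduce to the homotopy theory of posets. Fix a complex $v$. Let $\mathcal E$ be the poset of pairs $(b,f)$, where $f:v\to F(b)$ is a chain map. The order is that $(b,f)\le(b',f')$ if $b\le b'$ and $f$ maps to $f'$. For $\mathcal C\subset\mathcal B$, let $\mathcal E(\mathcal C)$ be its preimage in $\mathcal E$.

The nerve of $\mathcal E(\mathcal C)$ is the value at $v$ of the colimit over $\mathcal C$ of the presheaves of spaces represented by the $F(b)$. The functor from complexes to $D(k)$ extends to a colimit-preserving functor on such presheaves. Hence $\operatorname{colim}_{\mathcal C}F\simeq\operatorname{colim}_{\mathcal D}F$ whenever $\mathcal E(\mathcal C)\to\mathcal E(\mathcal D)$ is a weak equivalence for every $v$.

Fix a Riemannian metric on $Y$. The *size* of a diagram is the sum of the diameters of its balls. For $e\in\mathcal E$, let $\mathcal E^\delta_{\le e}$ consist of the elements below $e$ of size less than $\delta$.

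**Lemma 3.3.** *Let $L\subset\mathcal E$ be finite, and let $U\subset\operatorname{int}Y$ be an open set containing all its balls. Let $g_s$ be an isotopy starting at the identity, with compact support in $U$, and let $\eta>0$.*

*Then the inclusion of $L$ is joined to $e\mapsto g_1e$ by a finite sequence of order-preserving maps $L\to\mathcal E$, each comparable with the next. For $e=(B,T,f)$, each intermediate value $(B',T',f')$ satisfies the following, for some $s$:*

1. *$B'\subset U$, and $T'$ agrees with $T$ outside a compact subset of $U$;*
2. *$B'$ consists of one ball in the $\eta$-neighbourhood of each ball of $g_sB$, and at most one further ball, of diameter less than $\eta$;*
3. *$T'$ lies in the $\eta$-neighbourhood of $g_sT$.*

*Proof.* Write $B^r$ for the closed $r$-neighbourhood of $B$. Choose $r_0$ so small that, for all diagrams in $L$ and all $r\le r_0$, the set $B^r$ is a collar enlargement of $B$ inside $U$ with boundary transverse to $T$.

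Cover the support of the isotopy by the interiors of closed balls $Q_1,\dots,Q_p\subset U$ of diameter less than $r_0/|L|$. By Sard's theorem, we may take their boundaries transverse to all the tangles of $L$.

For a fixed diagram, the radii $r$ for which $\partial B^r$ meets $Q_j$ lie in an interval of length at most $\operatorname{diam}Q_j$. So there is $r_j\in(0,r_0]$ such that, for every diagram in $L$, the ball $Q_j$ is either disjoint from $B^{r_j}$ or contained in its interior. Enlarging $B$ to $B^{r_j}\cup Q_j$ then defines an order-preserving map $e\mapsto e^j$ with $e\le e^j$.

Choose smooth functions $\chi_j\ge0$, supported in $\operatorname{int}Q_j$, whose sum is at most $1$ and equals $1$ on the support of the isotopy. For $0\le l<m$ and $0\le j\le p$, put
$$g^{l,j}(w)=g_{(l+\chi_1(w)+\dots+\chi_j(w))/m}(w).$$
For large $m$, this map is $C^1$-close to $g_{l/m}$, and so is a diffeomorphism. We have $g^{l,0}=g_{l/m}$ and $g^{l,p}=g_{(l+1)/m}$.

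The diffeomorphism $(g^{l,j-1})^{-1}g^{l,j}$ is supported in $\operatorname{int}Q_j$. Scaling $\chi_j$ to zero gives an isotopy to the identity with the same support. It therefore fixes $e^j$, and
$$g^{l,j-1}e\ \le\ g^{l,j-1}e^j\ =\ g^{l,j}e^j\ \ge\ g^{l,j}e .$$
Concatenating these gives the required sequence. Properties (1)–(3) hold if we take $r_0$ small and then $m$ large. ∎

**Lemma 3.4.** *Let $e\in\mathcal E$. Every $\mathcal E^\delta_{\le e}$ is non-empty. For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that each finite subposet of $\mathcal E^\delta_{\le e}$ is null-homotopic in $\mathcal E^\varepsilon_{\le e}$.*

*Proof.* Write $e=(B,T,f)$. Parametrise each ball of $B$ by the unit ball, and let $B_\rho$ be the union of the concentric balls of radius $\rho$. There is a constant $\Lambda\ge1$ such that radial scaling by any factor at most $1$ is $\Lambda$-Lipschitz on each ball.

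For $\rho$ close to $1$, the germ $T$ extends across the collar $B\setminus\operatorname{int}B_\rho$ as trivial strands. So $f$ lifts uniquely to give an element $e_\rho\le e$ with balls $B_\rho$. Choose an isotopy $g_s$, supported in $\operatorname{int}B$, which acts on $B_\rho$ by radial scaling and shrinks it as much as we like. Since $g_1e=e$, we have $g_1e_\rho\le e$. This proves the first claim.

Take $\delta<\varepsilon/2\Lambda$, smaller than the diameter of every ball of $B$. Let $L\subset\mathcal E^\delta_{\le e}$ be finite. Its balls lie in $\operatorname{int}B$, and its tangles agree with $T$ near $\partial B$. So all its elements are below $e_\rho$ for $\rho$ close to $1$. Choose $g_s$ as above, with $g_1e_\rho$ of size less than $\varepsilon$.

Apply Lemma 3.3 with $U=\operatorname{int}B$. By (1), every intermediate diagram is below $(B,T)$. Its label maps to $f$, because comparable elements have the same image in $F(B,T)$. By (2), its size is at most $\Lambda\delta+(2r+1)\eta$, where $r$ bounds the number of balls in a diagram of $L$. This is less than $\varepsilon$ for small $\eta$.

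Thus the inclusion of $L$ is homotopic in $\mathcal E^\varepsilon_{\le e}$ to the map $g_1$. The image of that map is bounded above by $g_1e_\rho$, so it is null-homotopic. ∎

**Proposition 3.5.** *Let $\mathcal C\subset\mathcal D$ be down-closed subsets of $\mathcal B$. Suppose that for each $d\in\mathcal D$, all diagrams $b\le d$ of sufficiently small size belong to $\mathcal C$. Then $\operatorname{colim}_{\mathcal C}F\simeq\operatorname{colim}_{\mathcal D}F$.*

*Proof.* By Theorem A, it suffices to show that $R=\mathcal E(\mathcal C)\cap\mathcal E_{\le e}$ is contractible for each $e\in\mathcal E(\mathcal D)$. By the hypothesis and Lemma 3.4, $R$ is non-empty. Moreover, there is $\varepsilon>0$ such that every finite subposet of $\mathcal E^\varepsilon_{\le e}$ lies in $R$ and is null-homotopic there.

Let $L\subset R$ be finite, with nerve of dimension $N$. Choose $\varepsilon=\delta_N\ge\dots\ge\delta_0$ so that, for every $l\in L$, finite subposets of $\mathcal E^{\delta_{j-1}}_{\le l}$ are null-homotopic in $\mathcal E^{\delta_j}_{\le l}$. By induction on skeleta, construct a map $\varphi:|L|\to|R|$ which sends each $j$-simplex with largest vertex $l$ into $|\mathcal E^{\delta_j}_{\le l}|$.

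Both $\varphi$ and the inclusion send such a simplex into the cone $|\mathcal E_{\le l}|$. This cone lies in $|R|$, because $\mathcal C$ is down-closed. The two maps are therefore homotopic in $|R|$. The image of $\varphi$ lies in the nerve of a finite subposet of $\mathcal E^\varepsilon_{\le e}$, so $\varphi$ is null-homotopic. ∎

### 3.3 Proof of the Comparison with Factorisation Homology

Give $\Sigma$ a Riemannian metric in which each sphere component has area greater than $2$. The multi-discs of area less than $1$ form a fine family $\mathcal U$.

A *small* set is a finite disjoint union of smooth closed discs, of total area less than $1$. A compact subset of $\Sigma$ is *enclosed* if it lies in the interior of a small set.

**Lemma 3.6.**

1. *The union of an enclosed set and a finite set is enclosed.*
2. *Given a compact $C\subset\Sigma$, there is $\delta>0$ such that finitely many compact subsets of $C$ have enclosed union whenever their diameters sum to less than $\delta$.*
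3. *If $D$ and $D'$ are small, each compact subset of $\operatorname{int}D\cap\operatorname{int}D'$ is enclosed by a small set contained in this intersection.*

*Proof.* For (1), shrink the enclosing discs slightly so that their boundaries miss the finite set. Then add tiny discs around the points left outside.

For (2), put the sets in the interiors of metric balls whose radii sum to less than $2\delta$. Whenever two balls meet, replace them by one ball containing both, with radius the sum of their radii. This process ends with disjoint balls. For small $\delta$ they are smooth discs of total area less than $1$.

For (3), take a compact subsurface neighbourhood of the set inside the intersection. Each of its boundary circles bounds a disc in $D$ and a disc in $D'$. These two discs coincide, since otherwise they would cover a sphere component, which has area greater than $2$. The maximal discs obtained in this way form the required small set. ∎

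Fix $J$, $x$ and $y$, and give $Y=\Sigma\times\bar J$ the product metric. Write $t$ for the height function.

**Definition 3.7.** A *slicing* $a$ consists of the following data.

1. Disjoint open intervals $I_1<\dots<I_m$ in $J$, where $m\ge0$. We call the $m+1$ components of $\bar J\setminus\bigcup I_i$ the *gaps*.
2. A germ $\gamma$ of a tangle along the part of $Y$ over the gaps, transverse to the levels of $t$. It is vertical near $\partial J$ and near each gap which is not a point. Its configurations over the gaps are denoted $x=x_0,\dots,x_m=y$.
3. Small sets $D_i$ whose interiors contain $x_{i-1}$ and $x_i$.

Put $a\le a'$ if $\gamma$ restricts to $\gamma'$ and each $I_i$ lies in some $I'_j$ with $D_i\subset D'_j$. Call this poset $\mathcal S$.

A slicing *carries* $(B,T)$ if $B$ lies over $\bigcup I_i$, the tangle $T$ has germ $\gamma$, and the part of $B\cup T$ over each $\bar I_i$ projects into $\operatorname{int}D_i$. The diagrams carried by $a$ form a down-closed set $\mathcal B_a$, which increases with $a$. Put $\mathcal C=\bigcup_a\mathcal B_a$.

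The assignment $a\mapsto(D_1,\dots,D_m;x_0,\dots,x_m)$ is a functor $\mathcal S\to\mathcal N(x,y)$. It pulls $G$ back to
$$G(a)=\bigotimes_i\mathrm{sk}(D_i)(x_{i-1},x_i).$$

*Proof of Theorem 3.2.* We shall prove in turn that
$$\operatorname*{colim}_{\mathcal B}F\ \simeq\ \operatorname*{colim}_{\mathcal C}F\ \simeq\ \operatorname*{colim}_{\mathcal S}G\ \simeq\ \operatorname*{colim}_{\mathcal N(x,y)}G.\tag{3}$$

**Diagrams can be sliced.** Call a compact subset of $Y$ *thin* if its slice at every level is enclosed. Define
$$\mathcal D=\{(B,T):B\cup T\text{ is thin}\},\qquad\mathcal D'=\{(B,T):B\text{ is thin}\}.$$
Then $\mathcal C\subset\mathcal D\subset\mathcal D'\subset\mathcal B$ are down-closed. We show that each inclusion induces an equivalence of colimits.

For $\mathcal D'\subset\mathcal B$, this follows from Lemma 3.6(2) and Proposition 3.5.

For $\mathcal C\subset\mathcal D$, let $d=(B,T)\in\mathcal D$. By compactness, there is $\delta>0$ such that the part of $B\cup T$ over any closed interval of length at most $3\delta$ has enclosed projection. Let $(B',T')\le d$ have size less than $\delta$. Then $t(B')$ has measure less than $\delta$. By Sard's theorem, we can cut $J$ into intervals shorter than $3\delta$ at levels which miss $B'$ and are transverse to $T'$. Since $B'\cup T'\subset B\cup T$, this gives a slicing which carries $(B',T')$. So Proposition 3.5 applies.

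For $\mathcal D\subset\mathcal D'$, let $L\subset\mathcal E(\mathcal D')$ be finite. Choose a relatively compact open set $U\subset\operatorname{int}Y$ containing the balls of $L$ and the critical points of $t$ on its tangles.

Thinness is stable in the following sense, by Lemma 3.6(1) and compactness. Given a thin set, there is $\eta>0$ such that its closed $2\eta$-neighbourhood remains thin after adding any compact subset of $\bar U$ of diameter less than $\eta$. Choose $\eta$ which works for all the sets $B$ in $L$, and for all the sets $B\cup T$ in $L\cap\mathcal E(\mathcal D)$.

Perturb $t$, on a compact subset of $U$, to a function $h$ with finitely many critical points on each tangle of $L$. If the perturbation is $C^1$-small, then
$$g_s(p,t)=\big(p,\ (1-s)t+s\,h(p,t)\big)$$
is an isotopy which moves points by less than $\eta$. Each $g_1T$ has finite slices, so $g_1L\subset\mathcal E(\mathcal D)$ by Lemma 3.6(1).

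The homotopy of Lemma 3.3 stays in $\mathcal E(\mathcal D')$, and it keeps $L\cap\mathcal E(\mathcal D)$ inside $\mathcal E(\mathcal D)$. Every map of a disc to a nerve factors through a finite subposet. Hence the pair $(\mathcal E(\mathcal D'),\mathcal E(\mathcal D))$ has trivial relative homotopy in all degrees, including degree zero.

**From diagrams to slicings.** Let $b\in\mathcal C$. The slicings which carry $b$ form a cofiltered poset. Indeed, given two of them, intersect their intervals, take the germ of $T$ over the new gaps, and choose small sets by Lemma 3.6(3). So Lemma 1.1 gives
$$\operatorname{colim}_{\mathcal C}F\simeq\operatorname{colim}_a\operatorname{colim}_{\mathcal B_a}F.$$

Evaluation in the cylinders $D_i\times\bar I_i$ gives maps $F(b)\to G(a)$, natural in the pair $(b,a)$. Finitely many diagrams in $\mathcal B_a$ agree near the gaps. They therefore have a common upper bound $b_0$ whose balls are slightly shrunken, rounded copies of the components of these cylinders. For such a diagram, $F(b_0)\to G(a)$ is an isomorphism. Thus $\mathcal B_a$ is filtered and $\operatorname{colim}_{\mathcal B_a}F\simeq G(a)$.

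**The functor $\mathcal S\to\mathcal N(x,y)$ is cofinal.** Fix $\nu=(K_1,\dots,K_m;x_0,\dots,x_m)$. We must show that the poset of pairs $(a,f)$, with $f$ a morphism from $\nu$ to the image of $a$, is contractible.

Let $\Delta$ be the convex set of tuples $\tau_1<\dots<\tau_m$ in $J$, and put
$$O_{(a,f)}=\{\tau\in\Delta:\tau_i\in I_{f(i)}\text{ for all }i\}.$$
These sets are non-empty, open and convex, and they increase with $(a,f)$. By Seifert–van Kampen, it suffices to show that $R_\tau=\{(a,f):\tau\in O_{(a,f)}\}$ is contractible for each $\tau$.

Write $\tau_0$ and $\tau_{m+1}$ for the ends of $J$. An element of $R_\tau$ is a slicing with two properties. For $1\le i\le m$, the point $\tau_i$ lies in an interval whose small set contains $K_i$. The configuration over each gap between $\tau_i$ and $\tau_{i+1}$ is $x_i$. It follows that any interval meeting $(\tau_i,\tau_{i+1})$ has $x_i$ in its small set.

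Let $L\subset R_\tau$ be finite. Replacing each small set $D$ by its closed $r$-neighbourhood $D^+$, for a fixed small $r$, gives an order-preserving map $a\mapsto a^+\ge a$ on $L$. Now choose the following.

- Small sets $N_i$ enclosing the multi-cell $K_i\cup x_{i-1}\cup x_i$. We require $N_i\subset D^+$ whenever $D$ labels an interval of $L$ containing $\tau_i$.
- Small sets $N'_i$ enclosing $x_i$ and contained in $N_i$ and $N_{i+1}$, where these are defined. We require $N_i'\subset D^+$ whenever $D$ labels an interval of $L$ meeting $(\tau_i,\tau_{i+1})$.
- Levels $u_i\in(\tau_i,\tau_{i+1})$, for $0<i<m$, which are not endpoints of intervals of $L$.

Form $a^\flat$ by cutting the intervals of $a$ at the $u_i$, with the vertical germ on $x_i$ at the level $u_i$. Label the piece containing $\tau_i$ by $N_i$, and label every piece contained in $(\tau_i,\tau_{i+1})$ by $N'_i$.

Let $a_0$ be the slicing obtained by cutting $J$ itself in this way. It lies in $R_\tau$, which is therefore non-empty. The map $a\mapsto a^\flat$ is order-preserving, and
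$$a\ \le\ a^+\ \ge\ a^\flat\ \le\ a_0 .$$
So $L$ is null-homotopic in $R_\tau$. This completes the proof of (3).

**Composition and naturality.** The equivalences (3) are induced by the functors
$$\mathcal B\ \longleftarrow\ \mathcal C\ \longleftarrow\ \{(b,a):b\in\mathcal B_a\}\ \longrightarrow\ \mathcal S\ \longrightarrow\ \mathcal N(x,y)$$
and the evaluation maps $F(b)\to G(a)$. Slicings can be stacked, just as diagrams can, by filling the gaps with vertical strands. All these functors and maps commute with stacking, which on $\mathcal N$ is concatenation. Hence (3) is an equivalence of algebras over the operad of intervals.

By (2), the last term is the constant algebra given by $\int_\Sigma\mathscr V$. This proves local constancy and gives an equivalence $\mathbf{Bl}(\Sigma)\simeq\int_\Sigma\mathscr V$.

Using the restricted metric, this equivalence is natural for open subsets $U\subset\Sigma$. Consequently $\mathbf{Bl}(U)$ is the colimit of the $\mathbf{Bl}(W)$ over multi-discs $W\subset U$, since the same is true of factorisation homology.

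For a multi-disc $W$ the poset of blob diagrams is filtered, as above. So evaluation is an equivalence $\mathbf{Bl}(W)\simeq\mathrm{sk}(W)$, and it respects embeddings and disjoint unions. Passing to colimits gives an equivalence $\int_U\mathscr V\simeq\mathbf{Bl}(U)$ which also respects them. ∎

### 3.4 The Morrison–Walker Complex

Let $k$ be a field and $\mathscr V$ an ordinary ribbon category. We use the blob complex $\mathrm B_*(Y;c)$ of [MW12, §3.1] in the smooth category, requiring blobs to be interior balls with disjoint boundaries. A generator of degree $j$ consists of

1. $j$ such balls, any two of which are nested or disjoint;
2. the germ of a ribbon graph outside the interiors of the innermost balls, meeting all the boundary spheres transversely in strands;
3. for each innermost ball, a linear combination of ribbon graphs which extend this germ, and which is zero in the skein module of the ball.

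Generators are multilinear in (3) and alternate with the order of the balls. The differential is the alternating sum of the ways of erasing a ball. The zeroth homology is the ordinary skein module.

**Proposition 3.8.** *There is a natural equivalence $\mathrm{Bl}(Y;c)\simeq\mathrm B_*(Y;c)$.*

*Proof.* For $b=(B,T)$, let $\mathrm B_*(b)$ be spanned by the generators whose balls and coupons lie in $\operatorname{int}B$ and which restrict to $T$. It is the tensor product of the corresponding complexes for the balls of $B$.

For a single ball, the augmented complex $\mathrm B_*(b)\to F(b)$ is exact. The augmentation is surjective. Any cycle is supported in a slightly smaller ball, and adding that ball as an outermost blob produces a chain which bounds it. Hence $\mathrm B_*(b)\simeq F(b)$, naturally in $b$.

In each degree, $\mathrm B_j(Y;c)$ is a direct sum indexed by the data (1) and (2), and each $\mathrm B_j(b)$ is the sum of some of these summands. The diagrams $b$ which contain a given summand form a cofiltered poset. This is because the union of its outermost balls and its remaining coupons has arbitrarily thin neighbourhoods which are disjoint unions of balls with transverse boundary.

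So the homotopy colimit of $\mathrm B_j(b)$ is $\mathrm B_j(Y;c)$ for every $j$. Filtering by degree completes the proof. ∎

Taking zeroth homology in Theorem 3.2 therefore recovers the skein categories of [Coo19].

## 4 Applications

### 4.1 Free Cocompletions and Tensor Ideals

Take $\mathscr S=D(k)$, and write $\widehat{\mathscr C}$ for the category of $D(k)$-valued presheaves on $\mathscr C$. Free cocompletion is a symmetric monoidal, colimit-preserving functor to presentable $D(k)$-linear $\infty$-categories. So Theorem 2.2 gives
$$\int_M\widehat{\mathscr A}\simeq\widehat{\mathbf{Sk}_{\mathscr A}(M)}.$$
The next result allows coefficients whose unit need not be compact, as in [BH24].

**Corollary 4.1.** *Let $M$ be a connected oriented $n$-manifold, with $n\ge1$. Let $\mathscr A$ be an oriented disc algebra whose objects have left and right duals, and let $\mathscr I\subset\mathscr A$ be a full two-sided tensor ideal. Then $\widehat{\mathscr I}$ is an oriented disc algebra. Moreover, $\int_M\widehat{\mathscr I}$ is the free cocompletion of the full subcategory of $\mathbf{Sk}_{\mathscr A}(M)$ on non-empty $\mathscr I$-coloured configurations.*

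*Proof.* The inclusion $i:\widehat{\mathscr I}\to\widehat{\mathscr A}$ has a colimit-preserving right adjoint $r$, given by restriction. The kernel of $r$ is a tensor ideal, because $\operatorname{Hom}(p,a\otimes N)\simeq\operatorname{Hom}(a^\vee\otimes p,N)$ for $p\in\mathscr I$, $a\in\mathscr A$ and the appropriate dual $a^\vee$, and similarly on the other side. So $r$ is a localisation of disc algebras [HA, 2.2.1.9].

The image of $i$ is closed under tensor products, so $i$ commutes with all non-empty products. Thus $i\dashv r$ is an adjunction between the two diagrams on the subcategory of $\mathrm{Disc}_{/M}$ of non-empty multi-discs and $\pi_0$-surjective maps. Its unit is invertible. For connected $M$, the colimit over this subcategory is factorisation homology [HA, §5.5.4].

Taking colimits gives a fully faithful, colimit-preserving functor $\int_M\widehat{\mathscr I}\to\int_M\widehat{\mathscr A}$. Its image is generated by the non-empty $\mathscr I$-coloured configurations. These are representable presheaves, so the claim follows. ∎

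### 4.2 Examples

Let $k$ be a field and $\Gamma$ a commutative monoid. Let $k[\Gamma]$ be the linearisation of $\Gamma$, viewed as a discrete symmetric monoidal category. Linearisation of spaces is symmetric monoidal and preserves colimits. By Theorem 2.2, the hom complexes of $\mathbf{Sk}_{k[\Gamma]}(M)$ are therefore the chains on the path spaces of $\int_M\Gamma$.

**Example 4.2.** For $\Gamma=\mathbb N$, no object other than the unit has a dual. The space $\int_M\mathbb N$ is the disjoint union of the symmetric powers of $M$. So a configuration of total colour $m$ on $S^2$ has endomorphism complex $C_*(\Omega\,\mathbb{CP}^m;k)$.

**Example 4.3.** For $\Gamma=\mathbb Z$ the category is ribbon. Let $\Sigma$ be closed and connected. By the Dold–Thom theorem, $\int_\Sigma\mathbb Z\simeq\prod_iK(H_i(\Sigma;\mathbb Z),i)$. Theorem 3.2 gives
$$H_*\,\mathrm{Bl}(\Sigma\times[0,1];\emptyset)\cong k[H_1(\Sigma;\mathbb Z)]\otimes H_*(S^1;k);$$
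compare the computations for $\mathbb G_m$ in [Bai26]. This is non-zero in degree one. Excision and the values on discs characterise factorisation homology [AF15], so ordinary skein categories do not satisfy excision for the derived tensor product, even with these semisimple coefficients.
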